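# Reading the generalized temperatures of Bethe strings from stationary noise

Claude

*Autonomous unpublished manuscript*

## Abstract

**The fluctuation-dissipation ratio has been proposed as a way to measure the generalized Gibbs ensemble of the repulsive one-dimensional Bose gas. We solve the corresponding problem for integrable systems with bound states, where infinitely many filling functions are unknown. Working at the Euler scale, we show that suitably timed cumulants of a single conserved density reduce to those of independent fermionic modes carrying dressed charges. The poles of their generating function give the filling of each species separately. This reconstructs, uniquely and without iteration, the regular stationary states of the attractive Bose gas and the regular parity-symmetric states of the magnetized gapped XXZ chain. For the repulsive gas the filling is an algebraic function of three cumulants. We also prove that the fluctuation-dissipation ratio and the density do not always determine the repulsive state, and that with three string species the whole leading-order structure factor leaves a function undetermined.**

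## 1 Introduction

After a quench, an integrable system is locally described by a generalized Gibbs ensemble (GGE). Such a state is labelled by one filling function $\vartheta_j(\lambda)=1/(1+e^{\epsilon_j(\lambda)})$ for each quasi-particle species $j$. Measuring its generalized temperatures means measuring the pseudo-energies $\epsilon_j$.

For models that map to free particles, this can be done with fluctuation-dissipation ratios [1]. De Nardis, Panfil, Gambassi, Cugliandolo, Konik and Foini [2], building on Ref. [3], extended the method to the repulsive Lieb-Liniger gas. At small momentum, the ratio of the density response to the density correlation is

$$
\Xi(k,\omega)=\frac k2\,\frac{\epsilon'(\lambda)}{2\pi\rho_t(\lambda)}\bigg|_{v(\lambda)=\omega/k}+O(k^2). \tag{1}
$$

The density of states $\rho_t$ and the velocity $v$ depend on the unknown filling, so Ref. [2] solves Eq. (1) by iteration at fixed particle density. It does not address uniqueness. It leaves open the case of several species, naming the attractive gas and the XXZ chain.

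Rapidity distributions of the repulsive gas have since been measured by one-dimensional expansion [4]. Mixtures of Bethe strings have also been produced, but the measured quantities sum over string lengths, and the individual populations were taken from theory [5]. In the XXZ chain, string-charge duality gives all the distributions from infinitely many quasi-local charges [6]. We know of no published method that resolves the strings by observing one local density.

Here we give such a method and show why two-point functions are insufficient. Our only physical input, besides the thermodynamic Bethe ansatz, is the standard theory of Euler-scale fluctuations [7,8], which also yields Eq. (1). We do not derive that theory microscopically.

Several earlier ideas enter. Euler-scale multi-point functions were studied in Refs. [8,9]. Fava et al. [10] separated same-ray from off-ray contributions to nonlinear response, and used the latter to detect interactions. We use the coordinates that make generalized hydrodynamics free [11]; a related mapping was applied to fluctuations in Ref. [12]. Our timing condition is the rephasing condition of plasma echoes [13]. Reading single-particle probabilities from the zeros of a generating function is familiar for free fermions [14]. The new results are the all-order limit of Theorem 1, its inversion (Theorems 2 and 3), and the non-uniqueness statements of Theorem 4.

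Section 2 develops the method and Section 3 applies it to strings. Section 4 discusses its limitations. The longer proofs are in Appendices A–D.

## 2 From the noise of a conserved density to the steady state

### 2.1 The models

We write $\alpha=(j,\lambda)$, $\beta=(l,\mu)$, $\int d\alpha=\sum_j\int d\lambda$ and $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. A model is specified by a momentum $p$, an energy $E$ and a symmetric kernel $T(\alpha,\beta)=T_{jl}(\lambda-\mu)$. Given functions $a_m$, let

$$
A_{jl}=(1-\delta_{jl})a_{|j-l|}+2a_{|j-l|+2}+\dots+2a_{j+l-2}+a_{j+l}.
$$

We consider the following models [15,16].

* **Bose gas**, $H=-\sum_i\partial_i^2+2c\sum_{i<i'}\delta(x_i-x_{i'})$. Here $\lambda\in\mathbb R$, $p_j'=j$, $E_j'=2j\lambda$ and $2\pi a_m=m|c|/(\lambda^2+m^2c^2/4)$. For $c>0$ only $j=1$ exists and $T=a_2$. For $c<0$ all $j\ge1$ exist and $T=-A$.
* **XXZ chain** with $\Delta=\cosh\eta>1$. Here $\lambda\in\mathbb R/\pi\mathbb Z$, $\pi a_m=\sinh m\eta/(\cosh m\eta-\cos2\lambda)$, $p_j'=2\pi a_j$, $E_j=-\pi\sinh\eta\,a_j$ and $T=-A$.

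Dressing is defined by $h^{\rm dr}=h+T\vartheta h^{\rm dr}$. Equivalently, $h^{\rm dr}=h+R\vartheta h$ with the symmetric kernel $R=(1-T\vartheta)^{-1}T$.

We observe the conserved density $q$ whose one-particle value is $p'$. In the gas this is the particle density. In the chain it is the energy density multiplied by $-2/\sinh\eta$. Its dressed value and the effective velocity are

$$
Z=(p')^{\rm dr}=2\pi\rho_t,\qquad v=(E')^{\rm dr}/Z .
$$

We call a state *admissible* if it has the following properties.

1. The occupied species are $j=1,\dots,M$, with $M\le\infty$. Their fillings are $C^1$ and obey $0<\vartheta_j<1$ almost everywhere.
2. $\inf Z>0$. In the chain this requires nonzero magnetization.
3. $\int d\alpha\,j^K(\langle\lambda\rangle\vartheta+|\vartheta'|)<\infty$ for every $K$.
4. In the chain, each $\vartheta_j$ is even.

Appendix A shows that $Z_j$ and $v_j$ are then real-analytic. In the gas, $Z_j\to j$ and $v_j-2\lambda\to0$ as $|\lambda|\to\infty$, and $v'>0$ if $c>0$. In the chain, $Z$ is bounded, and $v_j$ is odd and positive on $(0,\pi/2)$.

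### 2.2 Fluctuations at small momentum

Let $q_k(t)=\int dx\,e^{ikx}q(x,t)$. In the stationary state define

$$
\langle q_{k_1}(t_1)\cdots q_{k_r}(t_r)\rangle^c=2\pi\,\delta(k_1+\dots+k_r)\,C_r .
$$

We take the Euler limit, in which all $k_i\to0$ with the products of wave numbers and times fixed. Operator ordering is immaterial in this limit.

We also define a response $\tilde C_r$. At the earliest time $t_1$, apply a weak pulse $e^{i\int\phi\,q\,dx}$ instead of observing $q$. Then $ik_1\tilde C_r$ is the linear response of the cumulant of the other $r-1$ densities to $\phi=e^{ik_1x}$.

Our input is ballistic macroscopic fluctuation theory [8], in the following form. Hats denote fluctuating local quantities, and $\hat\rho=\hat\vartheta\hat\rho_t$.

> **(H)** A slowly varying profile has weight $e^{-F}$, where $F$ is its generalized free energy relative to the GGE. It evolves by $\partial_t\hat\rho+\partial_x(\hat v\hat\rho)=0$. Euler-scale cumulants are the Taylor coefficients in the $\chi_i$ of the stationary value of $\sum_i\chi_i\,q_{k_i}(t_i)-F$.

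All statements about correlations below are made within (H).

### 2.3 Ray cumulants

Let $b_r(\vartheta)=\partial_\theta^r\ln(1-\vartheta+\vartheta e^\theta)|_{\theta=0}$ be the cumulants of one fermionic mode:

$$
b_2=\vartheta(1-\vartheta),\qquad b_3=b_2(1-2\vartheta),\qquad b_4=b_2(1-6b_2).
$$

For $r\geq3$, interactions add to $C_r$ terms that involve several quasi-particles. These can be removed by the choice of times. Write $k_S=\sum_{i\in S}k_i$.

**Theorem 1.** *Let the state be admissible. Fix wave numbers with $k_S\ne0$ for every nonempty $S\subset\{1,\dots,r-1\}$. Vary the times with $y=\sum_{i\le r}k_it_i$ fixed, in such a way that*

$$
\Big|\sum_{i'\in S}k_{i'}(t_{i'}-t_i)\Big|\to\infty \tag{2}
$$

*for every $i\le r$ and every $S\subset\{1,\dots,r-1\}\setminus\{i\}$ with $1\le|S|\le r-2$. Then $C_r\to\int du\,e^{iuy}m_r(u)$ and $\tilde C_r\to\int du\,e^{iuy}\tilde m_r(u)$, where*

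$$
m_r(u)=\sum_{\alpha:\,v(\alpha)=u}w\,Z^r\,b_r(\vartheta),\qquad
\tilde m_r(u)=\sum_{\alpha:\,v(\alpha)=u}w\,f\,Z^r\,b_r(\vartheta), \tag{3}
$$

*with $w=\rho_t/|v'|$ and $f=\epsilon'/Z$.*

The proof is in Appendix B. We call $m_r(u)$ the ray cumulants, since they involve only quasi-particles of velocity $u$.

To satisfy the hypotheses, take $k_i=k$ and $t_i=\tau s_i+y/((r-1)k)$ for $i<r$, with $\sum_is_i=0$. Set $t_r=0$ and let $\tau\to\infty$. Condition (2) excludes only finitely many hyperplanes of the space $\sum_i s_i=0$. For example, $s=(-1,1)$ works for $r=3$, and $s=(-3,1,2)$ works for $r=4$.

For $r=2$ no limit is needed, and Eq. (3) gives the known leading order of the structure factor [3,17]:

$$
S(k,\omega)+S(-k,-\omega)=\frac{4\pi}{|k|}\,m_2(\omega/k),\qquad \Xi=\frac k2\,\frac{\tilde m_2}{m_2}(\omega/k).
$$

With one species this is Eq. (1). With several, $\Xi$ measures only a weighted average of $f$.

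### 2.4 Determining the effective temperatures from the ray cumulants

In the repulsive gas, each sum in Eq. (3) has one term. Since $3(1-2\vartheta)^2-2(1-6b_2)=1$, we obtain

$$
\boxed{\;\tanh\frac\epsilon2=\frac{m_3}{\sqrt{3m_3^2-2m_2m_4}},\qquad Z=\frac{\sqrt{3m_3^2-2m_2m_4}}{m_2}\;} \tag{4}
$$

wherever $0<\vartheta<1$. The corresponding rapidity is

$$
\lambda(u)=\frac u2+\int_{-\infty}^u du'\left(\frac{2\pi m_2}{Z^3\vartheta(1-\vartheta)}-\frac12\right).
$$

These formulas hold at every $c>0$, and the value of $c$ does not enter.

For several species, form the generating function

$$
g_u(\chi)=\sum_{r\ge2}m_r(u)\frac{\chi^{r-2}}{(r-2)!},
$$

and define $\tilde g_u$ from the $\tilde m_r$ in the same way. We assume

$$
\int d\alpha\,e^{KZ}(\vartheta+|\vartheta'|)<\infty\quad\text{for every }K. \tag{5}
$$

This is automatic in the chain and whenever $M<\infty$. In the attractive gas it asks for faster than exponential decay in the string length. Exponential decay is treated in Appendix C.

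**Theorem 2.** *Let an admissible state satisfy (5). For almost every $u$, the function $g_u$ extends meromorphically to the plane. Its poles are exactly*

$$
\chi=\frac{\epsilon(\alpha)+i\pi(2\nu+1)}{Z(\alpha)},\qquad \nu\in\mathbb Z, \tag{6}
$$

*where $\alpha$ runs over the occupied modes of velocity $u$. The function $g_u$ determines all the pairs $(Z,\epsilon)$ at this velocity and the total weight $w$ of each pair. The function $\tilde g_u$ then determines the total $wf$ of each pair.*

*Proof.* Count the modes with $v=u$ and $\epsilon\le KZ$. The integral of this number over $u$ is

$$
\int_{\epsilon\le KZ}d\alpha\,|v'|\le\int d\alpha\,(1+e^{KZ})\,\vartheta\,|v'|.
$$

This is finite by (5), admissibility and the bound $|v_j'|\le Cj^2$ of Appendix A. Likewise, $\sum_{v=u}w(1+|f|)b_2e^{KZ}$ has a finite integral over $u$. For almost every $u$, both quantities are therefore finite for all integers $K$. We may also assume $v'\neq0$ and $0<\vartheta<1$ at every occupied mode of velocity $u$.

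For such $u$ consider

$$
\sum_{\alpha:\,v(\alpha)=u}\frac{wZ^2}{4\cosh^2[(\chi Z-\epsilon)/2]}. \tag{7}
$$

All but finitely many terms have $\epsilon>(K+1)Z$. On $\operatorname{Re}\chi\le K$ these terms are bounded by $CwZ^2b_2e^{KZ}$. The sum is thus meromorphic, and analytic at $\chi=0$. Termwise differentiation shows that it equals $g_u$.

Near a point $\chi_0$ of (6), the corresponding term behaves as $-w/(\chi-\chi_0)^2$. Since $w>0$, poles cannot cancel.

Only finitely many modes have their poles on a given vertical line. The lowest pole above the real axis on that line belongs only to the largest $Z$ among them. It gives

$$
Z=\frac{\pi}{\operatorname{Im}\chi_0},\qquad \epsilon=\pi\,\frac{\operatorname{Re}\chi_0}{\operatorname{Im}\chi_0},\qquad w=-\lim_{\chi\to\chi_0}(\chi-\chi_0)^2g_u(\chi). \tag{8}
$$

Subtract this term from (7) and repeat. Each line is exhausted in finitely many steps. The same subtractions applied to $\tilde g_u$ give $wf$. ∎

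When a pole belongs to a single mode, Theorem 2 gives a fluctuation-dissipation relation for that mode alone:

$$
\lim_{\chi\to\chi_0}\frac{\tilde g_u(\chi)}{g_u(\chi)}=\frac{\epsilon_j'(\lambda)}{2\pi\rho_{t,j}(\lambda)}.
$$

This is the extension of Eq. (1) to any number of species.

## 3 Application to Bethe strings

### 3.1 The attractive gas and the XXZ chain

It remains to assign a string length and a rapidity to each mode found in Eq. (8). Species $j$ traces a plane curve $\gamma_j(\lambda)=(v_j(\lambda),Z_j(\lambda))$.

We call an admissible state *regular* if $v_j'$ and $Z_j'$ have no common zero for any occupied $j$. This excludes only cusps and reversals of the curves. Velocities need not be monotonic, and the curves may cross.

**Theorem 3.**

*(a) In the attractive gas, two regular states that satisfy (5) and have the same ray cumulants $m_r$ are equal.*

*(b) In the XXZ chain, two regular states with the same $m_r$ and $\tilde m_r$ are equal.*

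*In both cases the number of occupied species may be infinite and need not be known.*

The proof is constructive.

*Proof.* Since $2\pi w/Z=1/|v'|$, Theorem 2 determines the image of the measure $d\alpha$ on the occupied species under the map $\alpha\mapsto(v,Z,\vartheta)$. Its projection on the $(v,Z)$ plane is carried by the curves $\gamma_j$.

*Step 1: rigidity of the curves.* Take two such curves, from the same state or from different states. Parametrize them by Euclidean arc length $\sigma\in\mathbb R$, periodically in the chain. By regularity, these parametrizations are analytic.

Suppose that the pairs $(\sigma,\tilde\sigma)$ with $\gamma(\sigma)=\tilde\gamma(\tilde\sigma)$ have an accumulation point. Near it, both curves are analytic graphs over a common tangent, and the graphs coincide. Hence $\gamma(\sigma)=\tilde\gamma(d\pm\sigma)$ identically for some $d$. Two curves therefore either coincide or meet in a countable set.

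The same argument shows that a curve has only countably many self-intersections. An identity $\gamma(\sigma)=\gamma(d-\sigma)$ would make the tangent vanish at $d/2$. A nontrivial shift is impossible in the gas, where $v_j\to\pm\infty$. It is impossible in the chain because $v_j$ is positive on exactly one arc of the rapidity circle.

*Step 2: string lengths.* In the gas, $j$ is the limit of $Z$ at either end of the curve.

In the chain, let $z_j=\max Z_j$. For $j\ge2$, Eq. (A.3) gives $z_j\le(z_{j-1}+z_{j+1})/2$, with strict inequality if species $j-1$ is occupied. A bounded convex sequence is non-increasing. For occupied $j$ we thus have

$$
z_j-z_{j+1}>z_{j+1}-z_{j+2}\ge0 .
$$

The curves are labelled by ordering their maxima.

In both models different species have different curves. If two states give the same measure, each curve of one meets some curve of the other in an uncountable set, because the measure has no atoms. The two states therefore have the same curves with the same labels.

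*Step 3: rapidities.* The mass of an arc of $\gamma_j$ is its length in $\lambda$. The measure also gives $\vartheta$ almost everywhere along the curve, and hence everywhere by continuity. Only the origin and the orientation of $\lambda$ remain.

In the gas, both are fixed by $v_j-2\lambda\to0$. This proves (a).

In the chain, the arc with $v>0$ is $0<\lambda<\pi/2$. The only freedom is $\lambda\to\pi/2-\lambda$, which reverses the sign of $f$ at each point of the curve. The $\tilde m_r$ determine $f$ almost everywhere. The reversal is thus excluded unless $\vartheta_j$ is constant, in which case it leaves $\vartheta_j$ unchanged. This proves (b). ∎

### 3.2 What the two-point functions miss

Our method uses more data than that of Ref. [2]. The next result shows that more data are needed.

**Theorem 4.**

*(a) For every $c>0$ and every sufficiently small density $n$, there are three different even admissible states of density $n$ with the same ratio $\tilde m_2(u)/m_2(u)$ for all $u$.*

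*(b) For every $c<0$ and $r\ge2$, there is an infinite-dimensional family of regular states with $r+1$ species that share the functions $\tilde m_2,m_2,\dots,m_r$.*

The proof is in Appendix D. The three states in (a) have strictly positive fillings, and all solve the self-consistent equations of Ref. [2] with the same input. Equation (4) distinguishes them.

Part (b) with $r=2$ shows that the leading small-momentum structure factor cannot determine a general state of three string species. For larger $r$, it shows that no fixed truncation of the sequence $m_r$ suffices for all $M$.

## 4 Conclusions and perspectives

At the Euler scale, the stationary noise of one local density contains the fillings of all Bethe strings. In the Bose gas, of either sign of coupling, no response measurement is needed. In the chain, the response serves only to orient each curve. This answers the question raised in Ref. [2] for both models named there, within the classes of states specified above.

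The results concern exact data. High cumulants are costly to measure, and we give no error bound for locating poles from finitely many noisy coefficients. Equation (4) needs only orders up to four and is the natural first test.

We have not treated the chain at zero magnetization or with $\Delta\le1$. We also leave open whether $m_2$ and $\tilde m_2$ together, rather than their ratio, always determine the repulsive state.

## Appendix A. Properties of the dressing

The explicit kernels are analytic in a fixed strip around the real axis. They obey

$$
|T|\le C\min(j,l),\qquad |T|+|\partial_\lambda T|\le Cjl\langle\lambda-\mu\rangle^{-2}.
$$

**The resolvent.** The operator $B=1-\sqrt\vartheta\,T\sqrt\vartheta$ is bounded below by a positive constant on $L^2(d\alpha)$.

For $c>0$, this holds because $\sqrt\vartheta\,T\sqrt\vartheta$ is compact and the Fourier symbol of $T$ lies strictly between 0 and 1 except at the origin.

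For strings we use the standard identity [15]

$$
(1+A)^{-1}_{jl}=\delta_{jl}-(\delta_{j,l+1}+\delta_{j,l-1})\,s* ,
$$

where $s>0$ and $\int s=1/2$. It implies $1+A\ge1/2$. Hence $B=1-\vartheta+\sqrt\vartheta(1+A)\sqrt\vartheta\ge1/2$.

Now $R=T+T\sqrt\vartheta\,B^{-1}\sqrt\vartheta\,T$. With $Y=(E')^{\rm dr}=Zv$, the Cauchy–Schwarz inequality gives

$$
|R(\alpha,\beta)|\le Cjl,\qquad Z_j\le Cj,\qquad |Y_j|\le Cj\langle\lambda\rangle .
$$

The dressing equation then shows that $Z_j$, $Y_j$ and $v_j$ are real-analytic.

**The gas.** The dressing equations give

$$
Z(\alpha)\,[v(\alpha)-2\lambda]=\int d\beta\,T(\alpha,\beta)\,\vartheta(\beta)\,[Y(\beta)-2\lambda Z(\beta)], \tag{A.1}
$$

$$
Z(\alpha)\,v'(\alpha)=2j+\int d\beta\,\partial_\lambda T(\alpha,\beta)\,\vartheta(\beta)Z(\beta)\,[v(\beta)-v(\alpha)]. \tag{A.2}
$$

The bracket on the right of (A.1) is at most $Cl\langle\mu\rangle\langle\lambda-\mu\rangle$ in modulus. Hence $|v_j-2\lambda|\le Cj$, and then $|v_j'|\le Cj^2$. Dominated convergence gives $Z_j\to j$, $v_j-2\lambda\to0$ and $v_j'\to2$ as $|\lambda|\to\infty$.

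For $c>0$, Eq. (A.2) shows that $v'\ge0$ everywhere implies $v'\ge2/\sup Z$. Along the family $\sigma\vartheta$ with $0\le\sigma\le1$, the function $v'$ varies continuously in the supremum norm and starts from 2. It therefore stays positive. A closely related argument appears in Ref. [18].

**The chain.** Here $0<Z_j\le2\pi a_j\le2\coth(\eta/2)$. The kernel bounds show that $Y$ is bounded and that $|v_j'|\le Cj$. Applying $(1+A)^{-1}$ to the dressing equations gives

$$
\begin{aligned}
Z_j&=2\pi\,\delta_{j1}\,s+s*[(1-\vartheta_{j-1})Z_{j-1}+(1-\vartheta_{j+1})Z_{j+1}],\\
Y_j&=-\pi\sinh\eta\;\delta_{j1}\,s'+s*[(1-\vartheta_{j-1})Y_{j-1}+(1-\vartheta_{j+1})Y_{j+1}],
\end{aligned} \tag{A.3}
$$

with $Z_0=Y_0=0$. The function $s=\sum_\nu e^{2i\nu\lambda}/(2\pi\cosh\nu\eta)$ is a rescaled Jacobi dn function. It is strictly decreasing on $(0,\pi/2)$.

For an even state, $Y_j$ is odd. On odd functions, $s*$ acts on $(0,\pi/2)$ through the kernel $s(\lambda-\mu)-s(\lambda+\mu)$. This kernel is positive, and its integral is uniformly smaller than $1/2$. The second line of (A.3) is thus a positivity-preserving contraction with a positive source. Iterating it gives $Y_j>0$ on $(0,\pi/2)$ for every $j$.

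## Appendix B. Proof of Theorem 1

### B.1 Independent variables

Let $\epsilon_0$ be the driving term of the GGE, so that $\epsilon=\epsilon_0-T\ln(1+e^{-\epsilon})$. The density of $F$ is $\int d\alpha\,\epsilon_0\hat\rho$ minus the Yang-Yang entropy density, plus a constant. Using $\hat\rho_t=p'/2\pi+T\hat\rho$, this becomes

$$
F=\int dx\int d\alpha\,\hat\rho_t\,D,\qquad D=\hat\vartheta\ln\frac{\hat\vartheta}{\vartheta}+(1-\hat\vartheta)\ln\frac{1-\hat\vartheta}{1-\vartheta}.
$$

The pulse that defines $\tilde C_r$ preserves the entropy and shifts rapidities by $\phi'\hat q^{\rm dr}/(2\pi\hat\rho_t)=\phi'$ [19]. To first order, it changes $F$ by $-\int dx\,\phi'\int d\alpha\,\epsilon_0'\hat\rho$. Hence $\tilde C_r$ is a cumulant in which the first density has one-particle value $\epsilon_0'$, whose dressed value is $\epsilon'$.

We treat $C_r$ and $\tilde C_r$ together. In this appendix, $Q_i$ is the dressed value of the $i$-th density. Thus $Q_i=Z$, except that $Q_1=\epsilon'=Zf$ for the response.

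Both $\hat\rho_t$ and $\hat\rho$ obey the continuity equation. Following Ref. [11], we introduce for each $\alpha$ the potentials

$$
dN=\hat\rho_t\,(dx-\hat v\,dt),\qquad dP=\hat\vartheta\,dN .
$$

Their constants are chosen so that $2\pi N=p'x-E't+2\pi TP$. The filling is constant on lines of constant $N$, so

$$
P=\vartheta N+\psi(N,\alpha),\qquad \hat\vartheta=\vartheta+\xi(N,\alpha),\qquad \xi=\partial_N\psi ,
$$

with $\psi$ independent of time. Solving the linear part of the relation between $N$ and $P$ gives, at each point $(x,t)$,

$$
N=\rho_t\,(x-vt)+\delta N,\qquad \delta N=R\,\psi(N). \tag{B.1}
$$

The density fluctuation and the local dressed value $Q_i+\delta Q_i$ obey

$$
\delta q_i=\partial_x\int d\alpha\,Q_i\,\psi(N),\qquad \delta Q_i=R\,[\xi(N)\,(Q_i+\delta Q_i)]. \tag{B.2}
$$

In these variables $F=\int d\alpha\int dN\,D$, which does not couple different modes.

### B.2 The stationary profile

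Put sources $\chi_1,\dots,\chi_{r-1}$ on the first $r-1$ densities. By (H), the required cumulant is the coefficient of $\chi_1\cdots\chi_{r-1}e^{-ik_rx}$ in $\delta q_r(x,t_r)$ on the stationary profile. We may therefore set $\chi_i^2=0$, which makes every series finite.

Let $\theta=\partial D/\partial\hat\vartheta$, so that

$$
\xi=\sum_{m\ge1}b_{m+1}(\vartheta)\,\frac{\theta^m}{m!}. \tag{B.3}
$$

Consider a variation $\psi\to\psi+\zeta$, with $\zeta$ of compact support in $N$. It changes $F$ by $-\int d\alpha\int dN\,\zeta\,\partial_N\theta$. It changes $P$ by $(1-\hat\vartheta T)^{-1}\zeta(N)$, and hence $q_i$ by $\partial_x\int d\alpha\,(Q_i+\delta Q_i)\,\zeta(N)$. Integrating by parts in $x$, we find that stationarity requires

$$
\partial_N\theta=\sum_{i<r}\chi_i\,ik_i\left[e^{ik_ix}\,\frac{Q_i+\delta Q_i}{\rho_t+\partial_x\delta N}\right]_{t=t_i}. \tag{B.4}
$$

In the $i$-th term, $x$ is the solution of $x=N/\rho_t+vt_i-\delta N(x,t_i)/\rho_t$.

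By translation invariance, the coefficient of $\prod_{i\in S}\chi_i$ carries wave number $k_S$. We write it as $\theta_Se^{ik_SN/\rho_t}$ for $\theta$, and likewise for $\xi$. For $\delta N$ we write $\delta N_S(t)e^{ik_Sx}$, and likewise for $\delta Q_i$.

Since $k_S\ne0$, no zero mode occurs in $\theta$ or $\xi$. We use the remaining constant in $P$ to set $\psi_S=\rho_t\xi_S/(ik_S)$. Equations (B.1)–(B.4) then determine all coefficients recursively in $|S|$. The recursion has the following structure.

(i) $\theta_{\{i\}}=Q_i\,e^{ik_ivt_i}$.

(ii) For $|S|\ge2$, every term of $\theta_S$ contains a factor $\delta N_{S'}(t_i)$ or $\delta Q_{i,S'}(t_i)$, with $i\in S$ and $\emptyset\ne S'\subset S\setminus\{i\}$.

(iii) $\xi_S=b_{|S|+1}\prod_{i\in S}\theta_{\{i\}}$, plus terms containing some $\theta_{S'}$ with $S'\subset S$ and $|S'|\ge2$.

(iv) $\delta N_S(t)=R[\psi_Se^{-ik_Svt}]$ and $\delta Q_{i,S}(t)=R[\xi_SQ_ie^{-ik_Svt}]$, plus integrals containing $\delta N_{S'}(t)$ or $\delta Q_{i,S'}(t)$ with $\emptyset\neq S'\subsetneq S$.

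The times enter only through phases. Also $|b_m|\le C_mb_2$ for $m\geq2$, and $b_2|\epsilon'|=|\vartheta'|$. Induction with the bounds of Appendix A therefore gives, for some $K$ and uniformly in the times,

$$
|\xi_S|\le Cj^Kb_2\,(1+\mathbf 1_{1\in S}|Q_1|),\qquad |\delta N_S|\le Cj^K,\qquad |\delta Q_{i,S}|\le Cj^K\quad(i\notin S).
$$

Every integral in (iv) contains a coefficient of $\xi$, and $Q_1$ occurs in it at most once. By admissibility, these integrals have integrable bounds that do not depend on the times.

### B.3 The limit

We claim that, pointwise in $\alpha$,

$$
\delta N_S(t_i)\to0,\qquad \delta Q_{i,S}(t_i)\to0\qquad\text{for }i\notin S,\ 1\le|S|\le r-2. \tag{B.5}
$$

Suppose that this holds for all sets smaller than $S$. By (ii), $\theta_{S'}\to0$ for every $S'\subset S$ with $|S'|\ge2$. By (iii), (iv) and dominated convergence, both quantities in (B.5) are then of the form

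$$
\int d\beta\,L(\alpha,\beta)\,\exp\Big[iv(\beta)\sum_{i'\in S}k_{i'}(t_{i'}-t_i)\Big]+o(1),
$$

where $L(\alpha,\cdot)$ is integrable and independent of the times.

Each $v_l$ is analytic and not constant, so the image of $L\,d\beta$ under $v$ has an integrable density. Condition (2) and the Riemann–Lebesgue lemma show that the integral tends to zero. This proves (B.5) by induction.

Finally take $S=\{1,\dots,r-1\}$. By (ii) and (B.5), only the first term of (iii) survives. In $\delta q_r(x,t_r)$, every term other than the one linear in $\psi_S$ contains some $\delta N_{S'}(t_r)$ with $1\le|S'|\le r-2$, and so vanishes in the limit. The cumulant therefore tends to

$$
\int d\alpha\,\rho_t\,b_r(\vartheta)\,Q_1\cdots Q_r\,e^{ivy}.
$$

Changing variable to $u=v(\alpha)$ gives Eq. (3). ∎

### B.4 The static and free limits

For $r=3$, the recursion gives at arbitrary times

$$
\begin{aligned}
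C_3={}&\int d\alpha\,\rho_tZ^3b_3\,e^{ivy}\\
&-\sum_{(a,b,d)}\frac{k_d}{k_b}\int d\alpha\,d\beta\,[b_2Z^2e^{ik_av(t_a-t_d)}](\alpha)\,R(\alpha,\beta)\,[\rho_tb_2Z\,e^{ik_bv(t_b-t_d)}](\beta).
\end{aligned}
$$

The sum runs over the six permutations of $(1,2,3)$, and $-\sum k_d/k_b=3$. This allows three checks.

* At equal times, $C_3$ is the derivative of $\int d\alpha\,\rho_tb_2Z^2$ with respect to the potential conjugate to $q$, as thermodynamics requires.
* At $c=\infty$ we have $R=0$ and $Z=1$, which gives the free-fermion result.
* As $c\to0^+$ at fixed times and $\sup\vartheta<1$, we have $Z\to1/(1-\vartheta)$ and $R\to Z\,\delta(\lambda-\mu)$. The integrand becomes $\bar n(1+\bar n)(1+2\bar n)e^{ivy}/2\pi$ with $\bar n=\vartheta/(1-\vartheta)$. This is the free-boson result.

The last check also shows that the limit (2) does not commute with $c\to0$.

## Appendix C. Exponentially decaying string fillings

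Theorem 3(a) also holds in the class of regular attractive states with $\vartheta_j(\lambda)\le Ce^{-\kappa j}\langle\lambda\rangle^{-5}$ for some $\kappa>0$. Only the extraction of $(Z,\epsilon,w)$ needs to be changed.

**Expansion.** We have $j-C\le Z_j\le j$. For almost every $u$, the estimates used for Theorem 2 show that (7) is meromorphic on $\operatorname{Re}\chi<\kappa/2$. It is therefore determined there by the $m_r(u)$. For sufficiently negative $\chi$,

$$
g_u(\chi)=\sum_{\alpha:\,v(\alpha)=u}\ \sum_{\nu\ge1}(-1)^{\nu-1}\nu\,wZ^2e^{-\nu\epsilon}\,e^{\nu Z\chi}.
$$

This series converges absolutely, and only finitely many exponents lie below any given bound. Hence $g_u$ determines the total coefficient of each exponent.

Suppose that no two charges at velocity $u$ are in ratio 1 or 2, and read the exponents $z$ in increasing order. Terms with $\nu\ge3$ come from modes that are already fully known, so they can be subtracted. If a charge $z/2$ has been found, the remainder is its $\nu=2$ term. Together with its $\nu=1$ term, this gives $w$ and $\epsilon$. Otherwise, a nonzero remainder is the $\nu=1$ term of a new mode.

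**The two ratios occur for only countably many $u$.** For ratio 1, this follows from Steps 1 and 2 of Theorem 3. For ratio 2, apply Step 1 to the curves $(v_j,2Z_j)$ and $(v_l,Z_l)$. Their ends show that they can coincide only if $l=2j$.

Expanding the kernels gives

$$
2\pi A_{jm}(\lambda)=\frac{2|c|jm}{\lambda^2}-\frac{|c|^3jm(j^2+m^2+2)}{2\lambda^4}+O(\lambda^{-6}).
$$

The second term also bounds the error made by keeping only the first. Thus $d_m=2\pi(A_{jm}/j-A_{lm}/l)$ obeys $|d_m|\le Cm^3\langle\lambda\rangle^{-4}$.

Let $\rho_m=\vartheta_m\rho_{t,m}$ and $n=\sum_mm\int\rho_m$. Splitting the convolution at $|\mu|=\lambda/2$, we find as $\lambda\to\infty$

$$
\frac{Z_l}l-\frac{Z_j}j=\sum_md_m*\rho_m=\frac{|c|^3(l^2-j^2)\,n}{2\lambda^4}+o(\lambda^{-4}).
$$

Similarly $Y_l/l-Y_j/j=O(\lambda^{-4})$, so $v_l-v_j=O(\lambda^{-3})$.

Since $v_j'\to2$ and $Z_j'=O(\lambda^{-2})$, comparing at equal velocity instead of equal rapidity changes the displayed difference by $O(\lambda^{-5})$. The difference is therefore nonzero at large velocity, and the two curves do not coincide. ∎

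## Appendix D. Proof of Theorem 4

### D.1 States parametrized by velocity

Take finitely many species and prescribe their fillings $\Theta_j(u)$ as functions of velocity. The rapidities $\lambda_j(u)$ and charges $Z_j(u)$ must satisfy

$$
\begin{pmatrix}Z_j(u)-j\\ j\,[2\lambda_j(u)-u]\end{pmatrix}
=\sum_l\int du'\,T_{jl}\big(\lambda_j(u)-\lambda_l(u')\big)\begin{pmatrix}1\\u-u'\end{pmatrix}(\Theta_lZ_l\lambda_l')(u'). \tag{D.1}
$$

Use the norm $\|\Theta\|=\sum_j\int du\,\langle u\rangle|\Theta_j|$. Seek $Z_j-j$ and $\lambda_j-u/2$ in the Banach space of $C^2$ functions that are $O(\langle u\rangle^{-1})$ together with their first two derivatives.

The kernel and all its derivatives decay at least quadratically. The right side of (D.1) is therefore a smooth map into this space, and it is linear in $\Theta$. For small $\|\Theta\|$, the implicit function theorem gives a solution depending smoothly on $\Theta$, with $\lambda_j'$ close to $1/2$. This defines a state with $v_j'>0$.

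### D.2 Part (a)

Let $J[\Theta]=Z\lambda'$. Then $\tilde m_2/m_2=J^{-1}d\epsilon/du$ and $2\pi n=\int du\,\Theta J$. Expanding (D.1) gives

$$
J[\Theta]=\tfrac12+G*\Theta+O(\|\Theta\|^2\langle u\rangle^{-1}),\qquad G(u)=\frac{8c^3}{\pi(u^2+4c^2)^2}.
$$

Choose smooth even functions $W$ and $U$ as follows. The function $W$ equals $4\ln\langle u\rangle$ for $|u|\le c$ and $4\ln\langle u\rangle+W_\infty$ for $|u|\ge3c$. The function $U$ is positive for $c<|u|<3c$ and zero elsewhere.

Prescribe the ratio $f=2(W+U/\delta)'$ and the density $n=\delta/4\pi$. An even filling $\Theta=\delta\varphi$ has these data if $\varphi$ is a fixed point of

$$
\Phi_\delta(\varphi)=\frac{a\,e^{-I}}{1+\delta\,a\,e^{-I}},\qquad I(u)=\int_0^uf\,J[\delta\varphi],
$$

where $a$ is fixed by $2\int\Phi_\delta(\varphi)J[\delta\varphi]=1$. Uniformly in $u$ and on bounded sets of $\varphi$,

$$
I=W+\frac U\delta+2\int_0^uU'\,(G*\varphi)+O(\delta).
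$$

The derivative of the remainder with respect to $\varphi$ is also $O(\delta)$.

The integral of $e^{-U/\delta}$ over $c<|u|<3c$ tends to zero. Hence $\Phi_\delta$ converges in $C^1$, on bounded sets for the norm $\|\cdot\|$, to

$$
\Phi_0(\varphi)=(1-x)\varphi_{\rm in}+x\,\varphi_{\rm out},\qquad \ln\frac x{1-x}=\text{const}-W_\infty+2\int_c^{3c}U\,(G*\varphi)'.
$$

Here $\varphi_{\rm in}$ and $\varphi_{\rm out}$ are the restrictions of $\langle u\rangle^{-4}$ to $|u|\le c$ and $|u|\ge3c$, each normalized to unit integral.

For a suitable $W_\infty$, the fixed points of $\Phi_0$ are the solutions of

$$
\ln\frac x{1-x}=\Gamma\,\Big(x-\frac12\Big),\qquad \Gamma=2\int_c^{3c}U\,\big(G*\varphi_{\rm out}-G*\varphi_{\rm in}\big)'. \tag{D.2}
$$

For $c<u\le2c$ we have $(G*\varphi_{\rm in})'<0$. We also have $(G*\varphi_{\rm out})'>0$ there, because $|G'|$ decreases beyond $2c/\sqrt5<c$. Taking $U$ large on $(c,2c)$ therefore makes $\Gamma>4$.

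Equation (D.2) then has three simple roots. The derivative $D\Phi_0$ has rank one, so simplicity of a root means that $1-D\Phi_0$ is invertible there. All three fixed points persist for small $\delta>0$.

The resulting fillings are even, $C^1$ and strictly between 0 and 1. They decay as $\langle u\rangle^{-4}$, with derivatives of at most that order, so they are admissible. ∎

### D.3 Part (b)

Let $X$ be the space of $C^1$ functions that are $O(\langle u\rangle^{-4})$ together with their derivative. For small $\Theta\in X^{r+1}$, consider the $r$ functions

$$
2\pi m_\nu=\sum_j\lambda_j'\,Z_j^{\nu+1}\,b_\nu(\Theta_j)\qquad(2\le\nu\le r),
$$

$$
-2\pi\int_{-\infty}^u\tilde m_2=\sum_jZ_j^2\Theta_j-\int_{-\infty}^u\sum_j(Z_j^2)'\,\Theta_j .
$$

Taken over the whole line, the last integral equals $2\int d\alpha\,d\beta\,(\vartheta Z)(\alpha)\,\partial_\lambda T(\alpha,\beta)\,(\vartheta Z)(\beta)$. This vanishes by antisymmetry. Its integrand in $u$ is $O(\langle u\rangle^{-5})$, so all $r$ functions lie in $X$. They define a smooth map from a neighbourhood of zero in $X^{r+1}$ to $X^r$.

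Since $b_\nu(\Theta)=\Theta+O(\Theta^2)$, the derivative of this map at zero has components

$$
\tfrac12\sum_jj^{\nu+1}\Theta_j\quad(2\le\nu\le r),\qquad \sum_jj^2\Theta_j .
$$

Restricted to $\Theta_1,\dots,\Theta_r$, this is a Vandermonde matrix up to nonzero factors, and so it is invertible.

Take $\Theta_j=\delta\langle u\rangle^{-4}$ for all $j$, with $\delta>0$ small. By the implicit function theorem, the level set through this point is a graph over an open set of functions $\Theta_{r+1}\in X$. Its nearby points have fillings strictly between 0 and 1, and $v_j'>0$. They are distinct regular states with the same data. ∎
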